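\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\kk}{\mathrm{k}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\rto}{\dashrightarrow}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Autz}{\Aut^{\circ}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
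\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{im}

\title[$\P^1$-bundles with maximal automorphism group]{A short proof of the classification of $\P^1$-bundles over rational surfaces with maximal automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blanc, Fanelli and Terpereau classified, in characteristic zero, the $\P^1$-bundles over smooth projective rational surfaces whose connected automorphism group is maximal, together with the equivariant birational maps between them. We give a short, self-contained proof of both results, based on invariant extensions of line bundles.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Aim and scope}
The ground field $\kk$ is algebraically closed of characteristic zero. A \emph{surface} is always smooth, projective and rational. A $\P^1$-bundle $\pi\colon X\to S$ over a surface is Zariski locally trivial, so it is the bundle of lines $\P(E)$ of a rank $2$ vector bundle $E$. The bundle $E$ is unique up to \emph{twisting} by a line bundle, and $\P(E)\simeq\P(E^\vee)$.

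In~\cite{BFT22}, Blanc, Fanelli and Terpereau determined the $\P^1$-bundles for which the group $\Autz(X)$ cannot be enlarged by a birational change of the bundle. This is the first half of their approach to the maximal connected algebraic subgroups of $\Bir(\P^3)$, which were studied by Enriques, Fano and Umemura; the second half is~\cite{BFT21}. Their proof rests on long computations with transition functions.

The purpose of this note is to prove the same theorem by short arguments on linearised vector bundles. No result of~\cite{BFT22} is assumed. Apart from textbook facts on surfaces, coherent sheaves and linear algebraic groups, we only need Blanchard's lemma and the existence of linearisations, both stated in \S~\ref{ss:lin}.

\subsection{Summary of the classification}
The terminology and the two theorems below come from~\cite[\S~1.2]{BFT22}.

\begin{definition}\label{def:main}
Let $\pi\colon X\to S$ and $\pi'\colon X'\to S'$ be $\P^1$-bundles over surfaces. A birational map $\varphi\colon X\rto X'$ is \emph{square} if $\pi'\varphi=\eta\pi$ for a birational map $\eta\colon S\rto S'$, and we then say that it lies \emph{above} $\eta$. It is a \emph{square isomorphism} if moreover $\varphi$ and $\eta$ are isomorphisms. It is \emph{equivariant} if $\varphi\Autz(X)\varphi^{-1}\subset\Autz(X')$.

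The group $\Autz(X)$ is \emph{maximal} if this inclusion is an equality for every equivariant square birational map starting from $X$. The bundle $X$ is \emph{superstiff} if all these maps are square isomorphisms.
\end{definition}

The five families in the next statement are recalled in Definition~\ref{def:families}.

\begin{theoremA}\label{thm:A}
Every $\P^1$-bundle $X$ over a surface admits an equivariant square birational map to a $\P^1$-bundle $X'$ with $\Autz(X')$ maximal. Up to square isomorphism, the bundles $X$ with $\Autz(X)$ maximal are exactly the following:
\begin{enumerate}
\item[$(a)$] the decomposable bundles $\FF_a^{b,c}\to\F_a$ with $a,b\ge0$, $a\ne1$, and $c\le0$ if $b=0$, which satisfy $a=0$, or $b=c=0$, or $-a<c<ab$;
\item[$(b)$] the decomposable bundles $\PP_b\to\P^2$ with $b\ge0$;
\item[$(c)$] the Umemura bundles $\U_a^{b,c}\to\F_a$ with $c-ab<2$ if $a\ge2$, and $c-ab<1$ if $a=1$;
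\item[$(d)$] the Schwarzenberger bundles $\Sch_b\to\P^2$ with $b\ge1$;
\item[$(e)$] the bundles $\V_b\to\P^2$ with $b\ge2$.
\end{enumerate}
\end{theoremA}

We call a bundle \emph{listed} if it is square isomorphic to one of those in $(a)$--$(e)$.

\begin{theoremA}\label{thm:B}
There are square birational maps between listed bundles, equivariant in both directions, as follows:
\begin{enumerate}
\item a chain $\FF_a^{b,c}\rto\FF_a^{b+1,c+a}\rto\FF_a^{b+2,c+2a}\rto\cdots$, for $a\ge2$, $b\ge0$, $-a<c\le0$ and $(b,c)\ne(0,0)$;
\item a chain $\U_a^{m,2}\rto\U_a^{m+1,2+a}\rto\U_a^{m+2,2+2a}\rto\cdots$, for $a,m\ge1$ and $am\ge2$;
\item an involution $\Sch_b\rto\Sch_b$, for $b\ge2$;
\item a morphism $\U_1^{b,2}\to\V_b$, for $b\ge2$.
\end{enumerate}
Every equivariant square birational map from a listed bundle to any $\P^1$-bundle over a surface is composed of these maps, their inverses and square isomorphisms. The superstiff listed bundles are $\FF_0^{b,c}$, $\FF_a^{0,0}$, $\PP_b$ and $\Sch_1$.
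\end{theoremA}

On the Hirzebruch surface $\F_a$, let $\tau\colon\F_a\to\P^1$ be the ruling, $f$ a fibre and $C$ a section with $C^2=-a$. Let $y_0\in H^0(\O(C))$ and $y_1\in H^0(\O(C+af))$ be equations of $C$ and of a section disjoint from $C$, and let $z_0,z_1$ be a basis of $H^0(\O(f))$. The line bundle of degree $b$ on $f$ and degree $-c$ on $C$ is
\[L^{b,c}=\O\big(bC+(ab-c)f\big).\]
We write $\sigma\colon\F_1\to\P^2$ for the contraction of $C$ onto a point $p$.

\begin{definition}\label{def:families}
We set $\FF_a^{b,c}=\P(L^{b,c}\oplus\O)$ and $\PP_b=\P(\O_{\P^2}(b)\oplus\O_{\P^2})$.

For $a,b\ge1$ and $c=aj+2$ with $0\le j\le b$, the bundle $\U_a^{b,c}$ is the projectivisation of the extension of $\O$ by $L^{b,c}$ given by the \v{C}ech cocycle $y_0^jy_1^{b-j}/(z_0z_1)$ for the cover $\{z_0\ne0\}$, $\{z_1\ne0\}$. With $z=z_1/z_0$, this is the gluing $x_1\mapsto z^c(x_1+x_0y_0^jy_1^{b-j}/z)$ of~\cite[Remark~3.6.2]{BFT22}.

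We set $\Sch_b=\P(\kappa_*\O(-b-1,0))$, where $\kappa\colon\P^1\times\P^1\to\P^2$ is the quotient by the exchange of the factors. Finally, $\V_b\to\P^2$ is the bundle such that $\sigma^*\V_b\simeq\U_1^{b,2}$; it is constructed in Lemma~\ref{lem:V}.
\end{definition}

\begin{remark}
The range printed in~\cite[Theorem~B(1)]{BFT22} is $-a<c<0$. The chains that start at $c=0$, $b\ge1$ have to be included; they do appear in~\cite[Corollary~5.4.3]{BFT22}.
\end{remark}

\subsection{Comparison with earlier work}
The only previous proof of Theorem~\ref{thm:A} known to us is that of~\cite{BFT22}. Its plan has been adapted to irrational ruled surfaces by Fong~\cite{Fon23} and to positive characteristic by Blanc and Terpereau~\cite{BT26}. Most of the listed bundles go back to Umemura~\cite{Ume88}.

We borrow several ideas from~\cite{BFT22}, and reprove what we use: the descent to a minimal surface (Lemma~2.3.2 there), the use of the first non-zero coefficient to recognise an Umemura bundle (Proposition~3.7.4), the blow-up of a point fixed by $\SL_2$ (Proposition~4.3.4), and the factorisation into links centred at invariant curves (\S\S~5.3--5.6). The simplifications are the following.
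\begin{itemize}
\item Over $\F_a$, jumping fibres, invariant fibres and the invariant diagonal of $\F_0$ are all treated by one remark: an extension splits once enough poles are allowed along the invariant divisor. The remaining extension classes are recognised by restriction to $C$. Thus Proposition~\ref{prop:Fa} replaces the removal of jumping fibres, the moduli spaces, the computation of the group action on them, and the auxiliary bundles $\hat\Sch_b$ of~\cite[\S\S~3.2--3.5 and~3.7]{BFT22}.
\item Over $\P^2$, a Schwarzenberger bundle is recognised from the representation on a single fibre. This replaces the transition matrices, the study of involutions on the double cover, and the classification of subgroups of $\PGL_3$ in~\cite[\S\S~4.2--4.3]{BFT22}.
\item Decomposable and Umemura bundles are handled by the same link. Non-maximality is never checked case by case, since it follows formally in \S~\ref{ss:last}.
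\end{itemize}

Some other ingredients are also known. The extension in Proposition~\ref{prop:Fa} is the canonical extension of Brosius~\cite{Bro83}. The presentation of $\V_b$ in \S~\ref{ss:V} is that of the nearly free bundles studied by Marchesi and Vall\`es~\cite{MV23}. The resolution~\eqref{eq:steiner} goes back to Schwarzenberger~\cite{Sch61}, and the homomorphism that gives the involution of $\Sch_b$ is the Higgs field attached to a double cover (see~\cite{Hit10,Ray13}). Over $\mathbb{C}$, Proposition~\ref{prop:P2} is close to results of Van de Ven~\cite{VdV72}, Vall\`es~\cite{Val00} and Marchesi--Vall\`es~\cite{MV23}, none of which is used here.

\subsection{Overview of the proof}
Section~\ref{sec:prelim} describes the ways in which a bundle can be modified equivariantly. Section~\ref{sec:Fa} reduces every bundle over $\F_a$ to a decomposable or an Umemura bundle. Section~\ref{sec:P2} shows that a bundle over $\P^2$ whose group fixes no point of the base is decomposable or a Schwarzenberger bundle. In Section~\ref{sec:classif}, we deduce that every bundle maps equivariantly to a listed one, and we prove Theorem~\ref{thm:B}. These two facts imply Theorem~\ref{thm:A}.

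\section{Preliminaries}\label{sec:prelim}

\subsection{Blanchard's lemma and linearisations}\label{ss:lin}
If $h\colon Y\to Y'$ is a proper morphism of varieties with $h_*\O_Y=\O_{Y'}$, then any action of a connected algebraic group on $Y$ descends uniquely to $Y'$. This is Blanchard's lemma~\cite[Proposition~4.2.1]{BSU13}. We apply it without comment to $\P^1$-bundles and to birational morphisms of surfaces.

\begin{lemma}\label{lem:linear}
Let $\pi\colon X\to S$ be a $\P^1$-bundle over a surface. Then $\Autz(X)$ is linear. If $h^*X\simeq X$ over $S$ for all $h\in\Autz(S)$, then $\Autz(X)\to\Autz(S)$ is surjective.
\end{lemma}

\begin{proof}
Let $\Lambda\supset\Autz(X)$ be the group of automorphisms of $X$ lying above elements of $\Autz(S)$. As $\Pic(S)$ is discrete, $\Lambda$ fixes the classes in $\pi^*\Pic(S)$. It also fixes the relatively ample class $-K_X$, hence some very ample class. The stabiliser of a very ample class in $\Aut(X)$ is a linear algebraic group. So $\Autz(X)$ is linear and has finite index in $\Lambda$. If $\Lambda$ maps onto $\Autz(S)$, the image of $\Autz(X)$ is closed and of finite index, and is therefore the whole group.
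\end{proof}

From now on, $G$ denotes a connected linear algebraic group. After replacing $G$ by a finite connected cover, every line bundle on a normal $G$-variety is $G$-linearisable~\cite[\S\S~2.4 and~4.6]{KKLV89}. We always make this replacement, which does not change $\SL_2$. Linearising $\O_{\P(E)}(1)$, we see that an action on $X=\P(E)$ comes from a linearisation of $E$, whichever twist of $E$ is chosen. When $G$ covers $\Autz(X)$, a $G$-equivariant birational map to a bundle on which $G$ acts regularly is equivariant in the sense of Definition~\ref{def:main}.

Suppose that $E$ has an invariant subsheaf of rank $1$ over a dense invariant open subset of $S$. Its saturation in $E$ is an invariant line bundle with torsion-free quotient. After twisting $E$, we get an equivariant exact sequence
\begin{equation}\label{eq:ext}
0\to L\to E\to\I_Z\to0,
\end{equation}
where $L$ is a line bundle and $Z$ is a finite invariant subscheme. Each point of $Z$ is fixed, because $G$ is connected. If $Z=\emptyset$, the class of the extension is an invariant vector of $H^1(S,L)$.

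\subsection{The descent lemma}
Let $\eta\colon S\to S'$ be a birational morphism of surfaces, and let $X=\P(E)$ be a bundle over $S$. The reflexive sheaf $(\eta_*E)^{\vee\vee}$ is locally free~\cite[Corollary~1.4]{Har80}; it is the unique vector bundle on $S'$ that agrees with $E$ away from the points blown up by $\eta$. Twisting $E$ only twists it, so its projectivisation $\eta_*X$ depends only on $X$, functorially for isomorphisms over $S$.

\begin{lemma}\label{lem:descent}
The natural map $X\rto\eta_*X$ is equivariant. If $X$ is decomposable, then so is $\eta_*X$. For every bundle $X'$ over $S'$, we have $\eta_*\eta^*X'=X'$.
\end{lemma}

\begin{proof}
A linearisation or a splitting of $E$ induces one of $(\eta_*E)^{\vee\vee}$. The last assertion is the projection formula.
\end{proof}

In the other direction, an automorphism of a bundle $X\to\P^2$ lying above an automorphism of $\P^2$ that fixes $p$ lifts to $\sigma^*X=X\times_{\P^2}\F_1$. The same holds for group actions. In particular, $X\rto\sigma^*X$ is equivariant if $\Autz(X)$ fixes $p$.

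\subsection{Elementary links}\label{ss:links}
Let $X=\P(E)\to S$, let $D\subset S$ be a smooth irreducible curve, and put $X|_D=\pi^{-1}(D)$. The sections of $X|_D\to D$ are the curves $\P(M)$, where $M\subset E|_D$ is a line subbundle. Define $E\subset E_M\subset E(D)$ by $E_M/E=M(D)$. If $t$ is a local equation of $D$, and $e_1,e_2$ is a local basis of $E$ with $e_1$ spanning $M$ along $D$, then $e_1/t,e_2$ is a local basis of $E_M$. We call $\P(E)\rto\P(E_M)$ the \emph{link with centre $\P(M)$}. If $G$ acts on $X$ and preserves the centre, then $E_M$ is linearised, so the link is $G$-equivariant.

The local bases show that a homomorphism of rank $2$ bundles $u\colon E\to E'$ extends to $E_M$ as soon as $u|_D$ kills $M$. Suppose that $\dv(\det u)=D$. Since $D$ is smooth, $u|_D$ has rank $1$ everywhere, and for $M=\ker u|_D$ the map $E_M\to E'$ has invertible determinant. So $u$ induces the link with centre $\P(\ker u|_D)$. Applying this to the adjugate of $u$, we see that the inverse is the link with centre $\P(\im u|_D)$.

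\begin{lemma}\label{lem:factor}
Let $G$ act on $X\to S$. Let $\varphi\colon X\rto X'$ be a birational map of $\P^1$-bundles above the identity of $S$, such that $\varphi g\varphi^{-1}$ is an automorphism for each $g\in G$.
\begin{enumerate}
\item If $G$ is transitive on $S$, then $\varphi$ is an isomorphism.
\item If the orbits of $G$ on $S$ are a curve $D$ and its complement, then $\varphi$ is a sequence of links centred at $G$-invariant sections over $D$, followed by an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $X=\P(E)$ and $X'=\P(E')$. The map $\varphi$ is given by a rational section of $\mathcal{H}om(E,E')$. After twisting $E'$, this becomes a homomorphism $u\colon E\to E'$ with finitely many zeros. Locally, $u$ is the matrix with coprime entries that represents $\varphi$, and this matrix is unique up to a unit. Both $g$ and $\varphi g\varphi^{-1}$ are given locally by invertible matrices. Hence $G$ preserves the zeros of $u$, the divisor of $\det u$, and the set of lines killed by $u$.

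This proves (1). In case (2), it shows that $u$ vanishes nowhere and that $\dv(\det u)=rD$ for some $r\ge0$. If $r=0$, then $u$ is an isomorphism. Otherwise $M=\ker u|_D$ is an invariant line subbundle, and $u$ extends to a map $E_M\to E'$ whose determinant has divisor $(r-1)D$. We conclude by induction on $r$.
\end{proof}

\subsection{Hirzebruch surfaces}
The group $\Autz(\F_0)=\PGL_2\times\PGL_2$ is transitive on $\F_0$. For $a\ge1$, the orbits of $\Autz(\F_a)$ are $C$ and its complement. We have $L^{b,c}(C)=L^{b+1,c+a}$ and $L^{b,c}(f)=L^{b,c-1}$. For $b\ge0$, the sheaf $R^1\tau_*L^{b,c}$ vanishes and $\tau_*L^{b,c}$ splits according to the monomials in $y_0,y_1$, so
\begin{equation}\label{eq:H1}
H^1(\F_a,L^{b,c})=\bigoplus_{i=0}^b y_0^iy_1^{b-i}\cdot H^1\big(\P^1,\O(ai-c)\big).
\end{equation}
In particular, multiplication by $y_0$ is injective on these spaces, and restriction to $C$ is the projection onto the summand $i=0$.

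Let $R_n$ be the irreducible $\SL_2$-module of binary forms of degree $n$, with $R_n=0$ for $n<0$. Then $H^1(\P^1,\O(-n-2))\simeq R_n$. This space contains an invariant line only when $n=0$, in which case it is spanned by the cocycle $1/(z_0z_1)$.

\section{$\P^1$-bundles over Hirzebruch surfaces}\label{sec:Fa}
Characteristic zero enters this section through the irreducibility of $R_n$ and through the subgroups of $\PGL_2\times\PGL_2$.

\subsection{Decomposable bundles and Umemura bundles}\label{ss:Ume}
For $\xi\in H^1(\F_a,L^{b,c})$, we denote by
\[0\to L^{b,c}\to E_\xi\to\O\to0\]
the corresponding extension. The bundle $\P(E_\xi)$ depends only on $\kk\xi$, and it is $\FF_a^{b,c}$ when $\xi=0$.

Let $a\ge1$ and $m\ge0$. By~\eqref{eq:H1}, the space $H^1(L^{m,2})$ has dimension $1$, and is spanned by $\xi_m=y_1^m/(z_0z_1)$. Definition~\ref{def:families} now reads
\begin{equation}\label{eq:Ume}
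\U_a^{m+j,\,aj+2}=\P\big(E_{y_0^j\xi_m}\big),\qquad m,j\ge0.
\end{equation}
Here $c-ab=2-am$, so the condition in Theorem~\ref{thm:A}$(c)$ means $am\ge2$.

The non-split extension of $\O$ by $\O(-2)$ on $\P^1$ is $\O(-1)^{\oplus2}$. So if we allow $m=j=0$ in~\eqref{eq:Ume}, we get the trivial bundle $\U_a^{0,2}=\F_a\times\P^1$. Also, the class $y_0^j\xi_m$ has non-zero restriction to $C$ exactly when $j=0$, whence
\begin{equation}\label{eq:restr}
\U_a^{b,2}|_C\simeq\F_0,\qquad \U_a^{b,c}|_C\simeq\F_c\quad\text{for }c>2.
\end{equation}

\begin{lemma}\label{lem:onto}
If $X\to S$ is a decomposable bundle or an Umemura bundle, then $\Autz(X)\to\Autz(S)$ is surjective.
\end{lemma}

\begin{proof}
The group $\Autz(S)$ fixes the class of each line bundle. In the Umemura case, with $L=L^{m+j,aj+2}$, it also preserves the line $\kk y_0^j\xi_m$, which is the image of $H^1(L(-jC))\to H^1(L)$. Lemma~\ref{lem:linear} therefore applies.
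\end{proof}

\subsection{Invariant fibres}

\begin{proposition}\label{prop:Fa}
Let $G$ act on a $\P^1$-bundle $X=\P(E)\to\F_a$.
\begin{enumerate}
\item If $a\ge1$ and no fibre of $\tau$ is invariant, then $X$ is a decomposable bundle or an Umemura bundle.
\item In all other cases, there is a $G$-equivariant birational map over $\F_a$ from $X$ to a decomposable bundle.
\end{enumerate}
\end{proposition}

\begin{proof}
If $a=0$ and one of the two rulings has an invariant fibre, we take that ruling as $\tau$. Twist $E$ so that its restriction to the generic fibre of $\tau$ is $\O\oplus\O(-b)$ with $b\ge0$, and consider the equivariant homomorphism
\[e\colon\tau^*\tau_*E\to E.\]

Suppose that $b=0$. Then $\tau_*E$ is a rank $2$ bundle on $\P^1$, so it splits, and $e$ is an isomorphism on the generic fibre. This gives (2). The divisor of $\det e$ consists of invariant fibres, so $e$ is an isomorphism in case (1).

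Suppose now that $b>0$. The image of $e$ has rank $1$, and it yields a sequence~\eqref{eq:ext} with $L=L^{b,c}$ for some $c$. To obtain (2), it is enough to find an invariant effective divisor $A$ such that
\begin{equation}\label{eq:A}
\operatorname{Supp}Z\subset\operatorname{Supp}A\qquad\text{and}\qquad H^1(L(rA))=0\ \text{ for }r\gg0.
\end{equation}
Indeed, for large $r$ we then have $\O(-rA)\subset\I_Z$. The preimage of $\O(-rA)$ in $E$ is an invariant subsheaf of rank $2$, and it is an extension of $\O(-rA)$ by $L$, which splits.

If some fibre is invariant, let $A$ be the sum of this fibre and of the fibres that meet $Z$. It is invariant, and it satisfies~\eqref{eq:A} by~\eqref{eq:H1}.

We may thus assume that no fibre is invariant. Then $Z=\emptyset$, so $E=E_\xi$ for an invariant class $\xi\in H^1(L)$, and we may assume that $\xi\ne0$. A proper connected subgroup of $\PGL_2$ is solvable and fixes a point of $\P^1$, so $G$ acts on the base of $\tau$ through the whole of $\PGL_2$.

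\emph{Case $a\ge1$.} By~\eqref{eq:H1}, we can write $\xi=y_0^j\xi'$ with $0\le j\le b$, where $\xi'\in H^1(L(-jC))$ and $\xi'|_C\ne0$. Since $H^1(L(-jC))\to H^1(L)$ is injective and equivariant, $\xi'$ is invariant. Hence $\xi'|_C$ spans a line of $H^1(C,\O(aj-c))$ that is invariant under $\Aut(C)=\PGL_2$. This forces $c=aj+2$. Then $\xi'\in H^1(L^{b-j,2})=\kk\xi_{b-j}$, and $X\simeq\U_a^{b,c}$.

\emph{Case $a=0$.} By our choice of $\tau$, the image $H\subset\PGL_2\times\PGL_2$ of $G$ maps onto both factors. It is not the whole product: under the $\SL_2$ that acts on $y_0,y_1$, the space~\eqref{eq:H1} is a sum of copies of $R_b$, which has no invariant line. As $\PGL_2$ is simple, Goursat's lemma shows that $H$ is the graph of an automorphism of $\PGL_2$. This automorphism is the conjugation by some $h\in\PGL_2$. The graph $A\subset\P^1\times\P^1$ of $h$ is then invariant and ample, so it satisfies~\eqref{eq:A} by Serre vanishing.
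\end{proof}

\section{$\P^1$-bundles over $\P^2$}\label{sec:P2}
In this section, characteristic zero is needed for the Jordan block in Lemma~\ref{lem:Sch}, and for the Levi decomposition and the representations of $\SL_2$ in Proposition~\ref{prop:P2}.

\subsection{The bundles $\V_b$}\label{ss:V}
Take coordinates $[w:z_0:z_1]$ on $\P^2$ with $p=[1:0:0]$. For $b\ge1$, define a rank $2$ vector bundle $Q_b$ by
\[0\to\O(-b)\xrightarrow{(z_0,\,z_1,\,w^b)}\O(1-b)^{\oplus2}\oplus\O\to Q_b\to0.\]

\begin{lemma}\label{lem:V}
We have $\sigma^*\P(Q_b)\simeq\U_1^{b,2}$, that is, $\V_b=\P(Q_b)$. Moreover, $\V_1\simeq\P(T_{\P^2})$. For $b\ge2$, the group $\Autz(\V_b)$ fixes $p$, and the morphism $\U_1^{b,2}\to\V_b$ is equivariant in both directions.
\end{lemma}

\begin{proof}
The last summand gives a section $s$ of $Q_b$ whose zero scheme is the reduced point $p$. So $\sigma^*s$ defines a subbundle $\O(C)\subset\sigma^*Q_b$. As $\det Q_b=\O(2-b)$, a twist of $\sigma^*Q_b$ is an extension of $\O$ by $\sigma^*\O(b-2)\otimes\O(2C)=L^{b,2}$. This extension does not split, because $\sigma^*Q_b$ is trivial on $C$. Since $H^1(L^{b,2})=\kk\xi_b$, the first assertion follows.

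For $b=1$, the defining sequence is the Euler sequence. For $b\ge2$, it gives $H^0(Q_b)=\kk s$, so the zero $p$ of $s$ is fixed by $\Autz(\V_b)$. The last assertion now follows from Lemma~\ref{lem:descent} and the paragraph after it.
\end{proof}

\subsection{Schwarzenberger bundles}\label{ss:Sch}
Identify $\P^2$ with the space $\P(R_2)$ of quadratic forms in $x,y$, so that $\kappa$ sends two points of $\P^1$ to the form having them as roots. The orbits of $\SL_2$ on $\P^2$ are the conic $\Gamma$ of squares and its complement. For $n\ge1$, consider the $\SL_2$-linearised bundle $W_n=\kappa_*\O(n,0)$. Since $\kappa$ is symmetric and $\kappa^*\O(1)=\O(1,1)$, we have
\[\kappa_*\O(-n,0)\otimes\O(n)\simeq\kappa_*\O(0,n)\simeq W_n,\]
and so $\Sch_b\simeq\P(W_{b+1})$.

The first projection and $\kappa$ embed $\P^1\times\P^1$ in $\P^1\times\P^2$ as the divisor $\{(t,[q])\mid q(t)=0\}$, of bidegree $(2,1)$. Twisting its ideal sequence by $\O(n,0)$ and pushing forward to $\P^2$, we obtain
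\begin{equation}\label{eq:steiner}
0\to R_{n-2}\otimes\O(-1)\to R_n\otimes\O\to W_n\to0.
\end{equation}
Thus $H^0(W_n)=R_n$, and the fibre of $W_n$ at $[q]$ is $R_n/qR_{n-2}$. In particular, $W_1$ is trivial. For $n=2$ we recognise the Euler sequence, so $\Sch_1\simeq\P(T_{\P^2})\simeq\V_1$.

\begin{lemma}\label{lem:Sch}
Let $n\ge1$.
\begin{enumerate}
\item There is an $\SL_2$-equivariant link $\theta\colon\P(W_n)\rto\P(W_n)$ over $\Gamma$ with $\theta^2=\mathrm{id}$.
\item Every map $\varphi\colon\P(W_n)\rto X'$ as in Lemma~\ref{lem:factor}, with $G=\SL_2$, is either an isomorphism or $\theta$ followed by an isomorphism. In particular, $X'\simeq\P(W_n)$.
\item If $n\ge3$, then $\Autz(\P(W_n))$ is the image of $\SL_2$, so $\theta$ is equivariant.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The equation of the diagonal is an invariant section of $\kappa^*\O(1)$, whose square is the pull-back of an equation $\gamma$ of $\Gamma$. Multiplication by this section gives an equivariant homomorphism $u\colon W_n\to W_n(1)$ with $u^2=\gamma\cdot\mathrm{id}$. Then $(\det u)^2=\gamma^2$, so $u$ induces the required link.

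(2) The fibre of $W_n$ at $[x^2]\in\Gamma$ has basis $xy^{n-1},y^n$. The substitution $(x,y)\mapsto(x,y+x)$ fixes the first vector and sends the second to $y^n+nxy^{n-1}$, so it preserves only one line. As $\SL_2$ is transitive on $\Gamma$, the centre of $\theta$ is the only invariant section over $\Gamma$. By Lemma~\ref{lem:factor}, $\varphi$ is a power of $\theta$ followed by an isomorphism.

(3) The sections of $W_n$ define a morphism $\rho\colon\P(W_n)\simeq\P(W_n^\vee)\to\P(R_n^\vee)$, which is equivariant for an action of $\Autz(\P(W_n))$ on $\P(R_n^\vee)$. It embeds the fibre over $[q]$ as the secant or tangent line to the rational normal curve $B$ through the roots of $q$. For $n\ge3$, subschemes of $B$ of length at most $4$ are linearly independent, so two of these lines can only meet on $B$. Hence $B$ is the set of points with more than one preimage, and it is invariant. As $\rho$ is generically injective and $B$ spans $\P(R_n^\vee)$, the group $\Autz(\P(W_n))$ embeds in $\Aut(B)=\PGL_2$.
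\end{proof}

\subsection{Actions without a fixed point}

\begin{proposition}\label{prop:P2}
Let $X=\P(E)\to\P^2$ be a $\P^1$-bundle such that $\Autz(X)$ fixes no point of $\P^2$. Then $X$ is square isomorphic to some $\PP_b$ with $b\ge0$, or to some $\Sch_b$ with $b\ge1$.
\end{proposition}

\begin{proof}
By the Levi decomposition, $\Autz(X)$ is generated by its solvable radical and by homomorphic images of $\SL_2$. The radical fixes a point of $\P^2$, by Borel's theorem. So some $\SL_2$ acts on $X$ with a non-trivial action on $\P^2$. In suitable coordinates, $\P^2$ is then $\P(R_0\oplus R_1)$ or $\P(R_2)$.

In the first case, $\SL_2$ fixes a point, which we take to be $p$, and it is transitive on the lines through $p$. By Proposition~\ref{prop:Fa}(1), $\sigma^*X$ is a decomposable or an Umemura bundle. It is trivial over $C$, so in the Umemura case it is some $\U_1^{b,2}$, by~\eqref{eq:restr}. Hence $X=\sigma_*\sigma^*X$ is decomposable or isomorphic to $\V_b$. In the latter case, Lemma~\ref{lem:V} forces $b=1$, and $X\simeq\Sch_1$.

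In the second case, the stabiliser of $o=[xy]$ is the normaliser $N$ of the diagonal torus $T\subset\SL_2$. Taking the fibre at $o$ identifies linearised vector bundles on $\P^2\setminus\Gamma=\SL_2/N$ with representations of $N$.

If $T$ acts trivially on $E_o$, then the group $N/T$ of order $2$ preserves a line in $E_o$. This gives a sequence~\eqref{eq:ext}, in which $Z=\emptyset$ because $\SL_2$ has no fixed point. The sequence splits, as $H^1(\P^2,L)=0$.

Otherwise, since $N\setminus T$ acts on $T$ by inversion, the weights of $E_o$ are $n$ and $-n$ for some $n\ge1$, and $E_o$ is induced from the character of $T$ of weight $n$. The same is true of $(W_n)_o=R_n/xyR_{n-2}$, which has basis $x^n,y^n$. So $W_n$ and $E$ are equivariantly isomorphic over $\P^2\setminus\Gamma$. Lemma~\ref{lem:Sch}(2) gives $X\simeq\P(W_n)$, which is $\PP_0$ if $n=1$ and $\Sch_{n-1}$ if $n\ge2$.
\end{proof}

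\section{The classification}\label{sec:classif}

\subsection{Links over the negative section}\label{ss:chain}
Let $a\ge1$, $b\ge0$, $L=L^{b,c}$ and $\xi\in H^1(\F_a,L)$. Pushing the extension out along $y_0\colon L\to L(C)$ gives a homomorphism $u\colon E_\xi\to E_{y_0\xi}$ that induces the identity on the quotient $\O$. Its determinant is $y_0$, so it defines a link
\[\lambda\colon\P(E_\xi)\rto\P(E_{y_0\xi}).\]
The centre of $\lambda$ is $\P(L|_C)$. The centre of $\lambda^{-1}$ is $\P(M)$, where $M=\im u|_C\simeq\O_C$ is a complement of $L(C)|_C$ in $E_{y_0\xi}|_C$. As special cases, we get links
\[\FF_a^{b,c}\rto\FF_a^{b+1,c+a}\qquad\text{and}\qquad\U_a^{b,c}\rto\U_a^{b+1,c+a}.\]

\begin{lemma}\label{lem:updown}
The link $\lambda$ is equivariant if $b>0$ or $c<0$. Its inverse is equivariant if $c>-a$.
\end{lemma}

\begin{proof}
The curve $C$ is invariant, and we have to check that the centres are invariant too. If $b>0$, the surface $\P(L)$ is invariant, being the union of the negative sections of the surfaces $\pi^{-1}(f)\simeq\F_b$; hence so is $\P(L|_C)$. In their respective ruled surfaces over $C$, the curves $\P(L|_C)$ and $\P(M)$ have self-intersections $c$ and $-(c+a)$. A curve of negative self-intersection is invariant, which settles the other cases.
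\end{proof}

\subsection{Reduction to the listed bundles}

\begin{proposition}\label{prop:reduce}
Every $\P^1$-bundle $X$ over a surface admits an equivariant square birational map to a listed bundle.
\end{proposition}

\begin{proof}
A composition of equivariant maps is equivariant, so we may replace $X$ by the target of any such map. Every surface has a birational morphism to $\P^2$ or to some $\F_a$, so by Lemma~\ref{lem:descent} we may assume that the base is one of these. Over $\P^2$, either $X$ is listed by Proposition~\ref{prop:P2}, or there is a fixed point and we pull $X$ back to $\F_1$. By Proposition~\ref{prop:Fa}, it remains to treat Umemura bundles and decomposable bundles over $\F_a$.

Let $X=\U_a^{m+j,aj+2}$. Applying $\lambda^{-1}$ a total of $j$ times, which Lemma~\ref{lem:updown} allows, we reach $\U_a^{m,2}$. If $am\ge2$, this bundle is listed. If $a=m=1$, it descends to $\V_1\simeq\Sch_1$. If $m=0$, it is trivial, hence decomposable.

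Let $X=\FF_a^{b,c}$. Since $\FF_a^{b,c}\simeq\FF_a^{-b,-c}$, we may assume that $b\ge0$, and that $c\le0$ if $b=0$. If $a=0$, then $X$ is listed. If $a=1$, it descends to a decomposable bundle over $\P^2$, which is listed. Suppose that $a\ge2$. If $c\ge ab$, Lemma~\ref{lem:updown} lets us apply $\lambda^{-1}$ a total of $b$ times, and we reach $\FF_a^{0,c-ab}\simeq\FF_a^{0,ab-c}$. We may therefore assume that $b=c=0$, which is a listed case, or that $c<ab$. When $c<ab$, we have $b>0$ or $c<0$, so $\lambda$ is equivariant. It increases $c$ by $a$ and leaves $ab-c$ unchanged. Repeating it, we arrive at $-a<c<ab$.
\end{proof}

\subsection{Maps starting from a listed bundle}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The maps in (1) and (2) are the links $\lambda$, the involution in (3) is $\theta$, and the morphism in (4) is the projection $\sigma^*\V_b\to\V_b$. They are equivariant in both directions, by Lemmas~\ref{lem:updown}, \ref{lem:Sch} and~\ref{lem:V}. The members of the chains (1) are exactly the $\FF_a^{b,c}$ with $a\ge2$, $b\ge0$ and $-a<c<ab$. By~\eqref{eq:Ume}, the members of the chains (2) are exactly the bundles in $(c)$.

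\emph{Step 1. If $X$ is a member of a chain, every $\Autz(X)$-invariant section of $X|_C$ is the centre of the link from $X$ to one of its neighbours in the chain.}

By Lemma~\ref{lem:onto}, $\Autz(X)$ is transitive on $C$. Invariant sections are therefore orbits, and distinct ones are disjoint. Write $X=\P(E_\xi)$ with $\xi\in H^1(L)$ and $L=L^{b,c}$.

If $X$ is not the first member of its chain, then $X|_C\simeq\F_c$ with $c>0$. The centres of the links to the two neighbours are distinct invariant sections, by \S~\ref{ss:chain}. There is no third one, since three disjoint sections would trivialise $X|_C$.

If $X$ is the first member, we must show that $\P(L|_C)$ is the only invariant section. For $X=\U_a^{m,2}$, a second one would split the extension over $C$, whereas $\xi_m|_C\ne0$. For $X=\FF_a^{b,c}$ with $c\le0$, the section $s=y_1^bz_0^{-c}$ of $L$ is not identically zero on $C$. The automorphisms $(v,w)\mapsto(v+tws,w)$ of $L\oplus\O$, for $t\in\kk$, then preserve no other section of $X|_C$.

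\emph{Step 2. The map on the base.}
Let $X\to S$ be one of the bundles $(a)$--$(e)$, and let $\varphi\colon X\rto X'$ be an equivariant square birational map above $\eta\colon S\rto S'$. Composing with (4) if necessary, we may assume that $X$ is not in family $(e)$. Then $G=\Autz(X)$ fixes no point of $S$, by Lemma~\ref{lem:onto} and \S~\ref{ss:Sch}. The finite set of indeterminacy points of $\eta$ is invariant, so it is empty. As $S$ is $\P^2$ or $\F_a$, up to a square isomorphism at the target we have either $\eta=\mathrm{id}$, or $S=\F_1$ and $\eta=\sigma$.

\emph{Step 3. The case $\eta=\mathrm{id}$.}
Here we only use that $\varphi G\varphi^{-1}\subset\Aut(X')$, and we apply Lemma~\ref{lem:factor}. If $X$ is $\FF_0^{b,c}$, $\PP_b$ or $\Sch_1\simeq\P(T_{\P^2})$, then $G$ is transitive on $S$, so $\varphi$ is an isomorphism. If $X=\Sch_b$ with $b\ge2$, then Lemma~\ref{lem:Sch}(2) describes $\varphi$.

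In the remaining cases, the orbits of $G$ on $S=\F_a$ are $C$ and its complement. For $X=\FF_a^{0,0}=\F_a\times\P^1$, the group $\PGL_2$ of the second factor preserves no section over $C$, so $\varphi$ is an isomorphism. Otherwise, $X$ is a member of a chain. By Step~1, the first link of $\varphi$ leads to a neighbour of $X$, and it conjugates $G$ onto the whole connected automorphism group of that neighbour. By induction, $\varphi$ is composed of links of the chain and their inverses, followed by an isomorphism.

\emph{Step 4. The case $\eta=\sigma$.}
Now $X$ is a member of a chain (2) with $a=1$. The group $\varphi G\varphi^{-1}$ fixes $p$, so it lifts to $\sigma^*X'$, and Step~3 applies to the induced map $X\rto\sigma^*X'$. Thus $\sigma^*X'$ is isomorphic over $\F_1$ to a member of the chain. Being trivial over $C$, it is the first member $\U_1^{m,2}$, by~\eqref{eq:restr}. Applying $\sigma_*$, we identify $\sigma^*X'\to X'$ with the morphism $\U_1^{m,2}\to\V_m$.

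This proves the factorisation. It also shows that the listed bundles $\FF_0^{b,c}$, $\FF_a^{0,0}$, $\PP_b$ and $\Sch_1$ are superstiff. Every other listed bundle is the source or the target of one of the maps (1)--(4), none of which is an isomorphism.
\end{proof}

\subsection{Last step}\label{ss:last}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Theorem~\ref{thm:B}, an equivariant square birational map from a listed bundle has a listed target and an equivariant inverse. So $\Autz(X)$ is maximal whenever $X$ is listed. Together with Proposition~\ref{prop:reduce}, this gives the first assertion.

Conversely, suppose that $\Autz(X)$ is maximal. Proposition~\ref{prop:reduce} provides an equivariant square birational map $\varphi\colon X\rto X'$ with $X'$ listed. By maximality, $\varphi^{-1}$ is equivariant. Theorem~\ref{thm:B}, applied to $\varphi^{-1}$, shows that $X$ is listed.
\end{proof}

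\begin{thebibliography}{KKLV89}

\bibitem[BFT21]{BFT21}
J.~Blanc, A.~Fanelli and R.~Terpereau, \emph{Connected algebraic groups acting on three-dimensional Mori fibrations}, Int.\ Math.\ Res.\ Not.\ IMRN, published online in 2021, doi:10.1093/imrn/rnab293.

\bibitem[BFT22]{BFT22}
J.~Blanc, A.~Fanelli and R.~Terpereau, \emph{Automorphisms of $\P^1$-bundles over rational surfaces}, \'Epijournal G\'eom.\ Alg\'ebrique \textbf{6} (2022), Article~23; arXiv:1707.01462.

\bibitem[BT26]{BT26}
J.~Blanc and R.~Terpereau, \emph{Automorphisms of $\P^1$-bundles over rational surfaces in positive characteristic}, arXiv:2610.35024.

\bibitem[BSU13]{BSU13}
M.~Brion, P.~Samuel and V.~Uma, \emph{Lectures on the structure of algebraic groups and geometric applications}, CMI Lecture Series in Math., vol.~1, Hindustan Book Agency, New Delhi, 2013.

\bibitem[Bro83]{Bro83}
J.\,E.~Brosius, \emph{Rank-2 vector bundles on a ruled surface.~I}, Math.\ Ann.\ \textbf{265} (1983), 155--168.

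\bibitem[Fon23]{Fon23}
P.~Fong, \emph{Automorphism groups of $\P^1$-bundles over geometrically ruled surfaces}, arXiv:2310.19597.

\bibitem[Har80]{Har80}
R.~Hartshorne, \emph{Stable reflexive sheaves}, Math.\ Ann.\ \textbf{254} (1980), 121--176.

\bibitem[Hit10]{Hit10}
N.~Hitchin, \emph{Generalized holomorphic bundles and the B-field action}, arXiv:1010.0207.

\bibitem[KKLV89]{KKLV89}
F.~Knop, H.~Kraft, D.~Luna and T.~Vust, \emph{Local properties of algebraic group actions}, in: \emph{Algebraische Transformationsgruppen und Invariantentheorie}, DMV Sem., vol.~13, Birkh\"auser, Basel, 1989, pp.~63--76.

\bibitem[MV23]{MV23}
S.~Marchesi and J.~Vall\`es, \emph{On invariant rank two vector bundles on $\P^2$}, Publ.\ Mat.\ \textbf{67} (2023), 259--275.

\bibitem[Ray13]{Ray13}
S.~Rayan, \emph{Constructing co-Higgs bundles on $\mathbb{CP}^2$}, arXiv:1309.7014.

\bibitem[Sch61]{Sch61}
R.\,L.\,E.~Schwarzenberger, \emph{Vector bundles on the projective plane}, Proc.\ London Math.\ Soc.~(3) \textbf{11} (1961), 623--640.

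\bibitem[Ume88]{Ume88}
H.~Umemura, \emph{Minimal rational threefolds.~II}, Nagoya Math.~J.\ \textbf{110} (1988), 15--80.

\bibitem[Val00]{Val00}
J.~Vall\`es, \emph{Fibr\'es de Schwarzenberger et coniques de droites sauteuses}, Bull.\ Soc.\ Math.\ France \textbf{128} (2000), 433--449.

\bibitem[VdV72]{VdV72}
A.~Van~de Ven, \emph{On uniform vector bundles}, Math.\ Ann.\ \textbf{195} (1972), 245--248.

\end{thebibliography}
\end{document}
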